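\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Leb}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[Scattering for 2D modified ZK in Fourier--Morrey spaces]{Scattering for the 2D modified Zakharov--Kuznetsov equation in a sharp range of critical Fourier--Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correia and Kinoshita proved that the modified Zakharov--Kuznetsov equation on $\R^2$ scatters for small data in a critical space $H^{0,1/4}$. We cut the frequency plane into caps and place $H^{0,1/4}$ below an increasing scale of critical spaces $\M^\gamma$, $0\le\gamma\le1/2$. For every $\gamma<1/2$, data of any size in $\M^\gamma$ give global scattering solutions, provided that their weighted mass on each single cap is small enough. The range is optimal: at $\gamma=1/2$ there is norm inflation, and generic small data have unbounded orbits. Strengthening the endpoint condition by a power of a logarithm restores scattering.
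\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the modified Zakharov--Kuznetsov equation in the plane,
\begin{equation}\label{mZK}\tag{mZK}
\partial_tu+\partial_{x_1}\Delta u\pm\partial_{x_1}(u^3)=0,\qquad u|_{t=0}=u_0,
\end{equation}
where $u$ is real valued. It is the cubic version of the plasma model of \cite{ZK}. The upper sign is the focusing one, and we treat both signs. The scaling of \eqref{mZK} preserves the $L^2$ norm.

Local well-posedness in $H^s$ is due to Linares and Pastor \cite{LP} for $s>3/4$, to Ribaud and Vento \cite{RV} for $s>1/4$, and to Kinoshita \cite{K} for $s=1/4$. By \cite{K}, the flow is not $C^3$ when $s<1/4$. For $s>3/4$, solutions are global if $\|u_0\|_{L^2}<m_*$ \cite{LP,BFR}. Here $m_*$ is the $L^2$ norm of the ground state in the focusing case, and $m_*=\infty$ otherwise. For higher powers, Gr\"unrock \cite{G} reached the critical regularity. In the cubic case, Anjolras \cite{A} obtained scattering for small, smooth and localized data.

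Following \cite{GH}, a linear change of variables turns a multiple of $u$ into a solution of
\begin{equation}\label{sym}\tag{mZK$_{\rm sym}$}
\partial_tv+(\partial_x^3+\partial_y^3)v\pm(\partial_x+\partial_y)(v^3)=0,\qquad v|_{t=0}=v_0 .
\end{equation}
We keep the name $m_*$ for the transformed threshold. The dispersion of the group $S(t)=e^{-t(\partial_x^3+\partial_y^3)}$ degenerates on the frequency axes $\xi\eta=0$. To account for this, Correia and Kinoshita \cite{CK} introduced the spaces $H^{s,a}$, with norm
\[
\|f\|_{H^{s,a}}\sim\Big\|\jap{(\xi,\eta)}^s\Big(\frac{|\xi|}{|\eta|}+\frac{|\eta|}{|\xi|}\Big)^a\widehat f\,\Big\|_{L^2}.
\]
Their main theorem gives global well-posedness and scattering for small data in $H^{0,1/4}$. They also showed that the global flow is not $C^3$ in $H^{s,a}$ when $a<1/4$.

Thus the weight cannot be lowered. Our starting point is that it only needs to be tested on very small sets. For a wave $v\approx2\operatorname{Re}(e^{i(x+t)}\Psi(t,x+3t,y))$ with frequency near $(1,0)$, one formally finds
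\[
\partial_t\Psi+3i\partial_x^2\Psi+\partial_y^3\Psi\pm3i|\Psi|^2\Psi=0 .
\]
The symmetry $\Psi\mapsto\theta^{3/2}\Psi(\theta^3t,\theta^{3/2}x,\theta y)$ of this equation multiplies the $L^2$ norm by $\theta^{1/4}$. This suggests that nonlinear behavior requires an $L^2$ norm of size $\theta^{1/4}$ on a frequency rectangle of size $\theta^{3/2}\times\theta$. Smallness in $H^{0,1/4}$ forbids this amount on the whole rectangle $|\xi|\sim1$, $|\eta|\sim\theta$, which is $\theta^{-3/2}$ times longer.

A \emph{block} is a rectangle $B=\pm[K,2K)\times\pm[L,2L)$, with $K,L\in2^\Z$ and independent signs. We set
\[
N_B=\max(K,L),\qquad\theta_B=\min(K,L)/N_B ,
\]
and let $d_B$ be the largest power of two not exceeding $N_B\theta_B^{3/2}$. Cutting the longer side of $B$ into intervals of length $d_B$ divides $B$ into about $\theta_B^{-3/2}$ \emph{caps}. A \emph{window} $W$ is a union of $J_W\ge1$ consecutive caps of one block. Caps and windows inherit the parameters of their block. The letters $B$, $R$, $W$ always stand for blocks, caps and windows, and $P_\Omega$ is the sharp frequency projection onto $\Omega$. For $0\le\gamma\le1/2$ and $\widehat f\in L^1_{\rm loc}$, we define
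\[
[f]_\gamma=\sup_W\frac{\|P_Wf\|_{L^2}}{\theta_W^{1/4}J_W^\gamma},\qquad
\|f\|_{\M^\gamma}=[f]_\gamma+\sup_B\|P_Bf\|_{L^2}.
\]
These norms are invariant under dyadic scaling, and
\[
H^{0,1/4}\subset\M^0\subset\M^\gamma\subset\M^{1/2},\qquad[f]_{1/2}=\sup_R\theta_R^{-1/4}\|P_Rf\|_{L^2}.
\]
The heuristic above singles out $[v_0]_{1/2}$. Our main result shows that it is the only quantity which has to be small.

\begin{thm}[Critical global well-posedness and scattering]\label{thm:main}
Fix $0\le\gamma<1/2$, $s\ge0$ and $A>0$. There is $\delta>0$ such that \eqref{sym} is globally well-posed for data with
\[
\|v_0\|_{\M^\gamma}\le A,\qquad[v_0]_{1/2}\le\delta .
\]
The solution is bounded in $\M^\gamma$ and scatters on every block. If moreover $v_0\in H^{s,a}$ for some $0\le a\le1/4$, with arbitrary norm, then the solution scatters in $H^{s,a}$.
\end{thm}

A precise version is Theorem \ref{thm:precise}. The case $\gamma=s=0$, $a=1/4$ already contains the main theorem of \cite{CK}, and allows large data in $H^{0,1/4}$. At the price of a logarithm, no condition on the intermediate windows is needed.

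\begin{thm}[The endpoint up to a logarithm]\label{thm:log}
There is an absolute constant $\beta$ with the following property. For every $A>0$ there is $\delta>0$ such that, if
\[
\|v_0\|_{L^2}\le A\quad\text{and}\quad\|P_Rv_0\|_{L^2}\le\delta\,\theta_R^{1/4}\big(\log_2(2/\theta_R)\big)^{-\beta}\ \text{ for all caps }R,
\]
then \eqref{sym} has a global solution in $C(\R;L^2)$ which scatters in $L^2$.
\end{thm}

The method also gives results with no smallness assumption at the critical regularity.

\begin{cor}[Large data]\label{cor:large}
The problem \eqref{sym} is locally well-posed for all data in $H^{0,1/4}$. The solution is global for a dense $G_\delta$ subset of $\{v_0\in H^{0,1/4}:\|v_0\|_{L^2}<m_*\}$.
\end{cor}

As in \cite{CK}, the proofs combine $L^4$, bilinear and modulation estimates in the spaces $U^2$ and $V^2$ \cite{KT,HHK}. There are two new points. First, all interactions except one family map \emph{unweighted} $L^2$ inputs to an $H^{0,1/4}$ output (Lemma \ref{lem:easy}). Second, the remaining family acts on the cap norms of one input as an average of translations along the axis (Lemma \ref{lem:hard}). The latter is a two-dimensional, global-in-time relative of the estimates of Guo \cite{Guo} and Oh and Wang \cite{OW} for cubic equations on the line in modulation spaces; see also \cite{GV}. Morrey norms on the Fourier side were used for other dispersive equations in \cite{MVV,MS}.

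\begin{rem}
Theorem \ref{thm:main} covers classes with no singular weight. A window has area comparable to $J_WN_W^2\theta_W^{5/2}$, so H\"older's inequality gives
\[
\|f\|_{\M^{1/10}}\lesssim\big\||(\xi,\eta)|^{1-2/q}\widehat f\,\big\|_{L^q},\qquad5/2\le q\le\infty .
\]
Similarly, if $|\widehat f|\le\one_{[1,2]}(|\xi|)g(\eta)$ with $g\in L^2$ supported in $[-1,1]$, then $\|f\|_{\M^{1/6}}\lesssim\|g\|_{L^2}$. Such an $f$ need not belong to any $H^{0,a}$ with $a>0$.
\end{rem}

One would like to take $\gamma=1/2$ in Theorem \ref{thm:main}. This is impossible, even for smooth data of small mass. The obstruction concerns the solutions themselves, and not only the smoothness of the flow map.

\begin{thm}[Ill-posedness at the endpoint]\label{thm:ill}
Let $k\ge3$.
\begin{enumerate}
\item For every $\varepsilon>0$ there are a Schwartz function $v_0$ and $T>0$ such that
\[
\|v_0\|_{H^k}+\|v_0\|_{\M^{1/2}}\le\varepsilon,\qquad[v(T)]_{1/2}\ge1/\varepsilon .
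\]
\item For a dense $G_\delta$ subset of $\{v_0\in H^k\cap\M^{1/2}:\|v_0\|_{L^2}<m_*\}$, we have $\limsup_{t\to\infty}[v(t)]_{1/2}=\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
By scaling, $T$ can be taken arbitrarily small in (1) if $H^k$ is replaced by $L^2$. We do not determine the best $\beta$ in Theorem \ref{thm:log}, nor whether the solutions in (2) scatter in the weaker norm $L^2$. We also leave open whether global existence in Corollary \ref{cor:large} holds for all data below $m_*$.
\end{rem}

Section \ref{sec:prelim} sets up the function spaces and the bilinear estimates. Section \ref{sec:main} contains the trilinear estimate and the proof of Theorem \ref{thm:main}. Theorem \ref{thm:log} and Corollary \ref{cor:large} are proved in Section \ref{sec:log}, and Theorem \ref{thm:ill} in Section \ref{sec:ill}.

\section{Function spaces and basic estimates}\label{sec:prelim}

By the symmetry $(t,x,y)\mapsto(-t,-x,-y)$, we only solve for $t\ge0$. The positive constants $c$ and $C$ may change from line to line. We say that $u$ \emph{lives on} $\Omega$ if $u=P_\Omega u$. For an interval $I\subset[0,\infty)$, $P_I$ is the projection onto $|\xi|\in I$.

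\subsection{Atomic spaces}
A $U^p$ atom is a function $\sum_k\one_{[t_{k-1},t_k)}S(t)\phi_k$ with $-\infty<t_0<\dots<t_n\le\infty$ and $\sum_k\|\phi_k\|_{L^2}^p\le1$, and $U^p$ is the associated atomic space. The space $V^2$ consists of the right-continuous $u:\R\to L^2$ which tend to zero at $-\infty$ and satisfy
\[
\|u\|_{V^2}^2=\sup_{t_0<\dots<t_n}\sum_k\|S(-t_k)u(t_k)-S(-t_{k-1})u(t_{k-1})\|_{L^2}^2<\infty .
\]
These norms are invariant under complex conjugation. Let $Q_{<\mu}$ be a smooth space-time frequency cutoff to $|\tau-\xi^3-\eta^3|\le2\mu$, with symbol equal to one where $|\tau-\xi^3-\eta^3|\le\mu$. Put $Q_{\ge\mu}=1-Q_{<\mu}$. We use the following facts from \cite[Section 2]{HHK}.

\begin{prop}\label{prop:UV}
\begin{enumerate}
\item We have $U^2\subset V^2\subset U^4\subset U^6\subset L^\infty_tL^2$. For $u\in V^2$, $S(-t)u(t)$ has a limit as $t\to\infty$.
\item $L^p_t$ estimates for free solutions extend to $U^p$, and bilinear $L^2$ estimates extend to $U^2\times U^2$.
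\item $Q_{<\mu}$ and $Q_{\ge\mu}$ are uniformly bounded on $U^p$ and $V^2$, and $\|Q_{\ge\mu}u\|_{L^2}\lesssim\mu^{-1/2}\|u\|_{V^2}$.
\item If an $n$-linear map has norm at most $C_2$ on $(U^2)^n$ and at most $C_4$ on $(U^4)^n$, then its norm on $(V^2)^n$ is $\lesssim C_2\log^n(2+C_4/C_2)$.
\end{enumerate}
\end{prop}

The last item is \cite[Proposition 2.20]{HHK}, applied to one variable at a time. For disjoint sets $\Omega_n$, the definitions give
\begin{equation}\label{eq:orth}
\sum_n\|P_{\Omega_n}u\|_{U^2}^2\le\|u\|_{U^2}^2,\qquad\Big\|\sum_nP_{\Omega_n}u\Big\|_{V^2}^2\le\sum_n\|P_{\Omega_n}u\|_{V^2}^2 .
\end{equation}

\subsection{Resolution spaces}
A norm without subscript always means
\[
\|u\|=\Big(\sum_R\|P_Ru\|_{V^2}^2\Big)^{1/2}.
\]
It controls $\|u\|_{V^2}$ by \eqref{eq:orth}. We define
\begin{gather*}
\|u\|_X=\sup_W\frac{\|P_Wu\|}{\theta_W^{1/4}J_W^\gamma}+\sup_B\|P_Bu\|,\qquad
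\|u\|_{Y^{s,a}}^2=\sum_B\frac{(1+N_B)^{2s}}{\theta_B^{2a}}\|P_Bu\|^2,\\
\|u\|_\Leb=\sup_R\theta_R^{-1/4}(K_RL_R)^{1/8}\|P_Ru\|_{L^4_{t,x,y}} .
\end{gather*}
Multiplication by $\one_{[0,T)}(t)$ is bounded on these spaces. For functions vanishing on $t<0$, put
\[
\D(u_1,u_2,u_3)(t)=\int_0^tS(t-t')(\partial_x+\partial_y)(u_1u_2u_3)(t')\,dt' .
\]

\begin{thm}\label{thm:precise}
Fix $0\le\gamma<1/2$, $s\ge0$ and $A>0$. For each sufficiently small $\varepsilon>0$ there is $\delta>0$ with the following property. Let $0<T\le\infty$ and $z=\one_{[0,T)}S(t)v_0$, and assume
\[
\|v_0\|_{\M^\gamma}\le A,\qquad\|z\|_\Leb\le\delta .
\]
Then there is a unique $v$ such that
\begin{equation}\label{eq:duh}
v=z\mp\one_{[0,T)}\D(v,v,v),\qquad\|v-z\|_X\le\varepsilon,
\end{equation}
and $v$ depends smoothly on $v_0$. If $T=\infty$, there is $v_+\in\M^\gamma$ with $S(-t)P_Bv(t)\to P_Bv_+$ in $L^2$ for every $B$.

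If also $v_0\in H^{s,a}$ with $0\le a\le1/4$, then $\|v\|_{Y^{s,a}}\lesssim\|v_0\|_{H^{s,a}}$ and $v\in C([0,T);H^{s,a})$. When $T=\infty$, we then have $S(-t)v(t)\to v_+$ in $H^{s,a}$.
\end{thm}

This implies Theorem \ref{thm:main}, since $\|z\|_\Leb\lesssim[v_0]_{1/2}$ by \eqref{eq:str} below.

\subsection{Strichartz and bilinear estimates}
If $u$ lives on a block with sides $K,L$, then
\begin{equation}\label{eq:str}
\|u\|_{L^4_{t,x,y}}\lesssim(KL)^{-1/8}\|u\|_{U^4},\qquad\|u\|_{L^6_{t,x}L^2_y}\lesssim K^{-1/6}\|u\|_{U^6}.
\end{equation}
Both bounds come from \cite{KPV}; the second is the $L^6$ estimate for the Airy equation, combined with Plancherel in $y$ and Minkowski's inequality. In particular $\|u\|_\Leb\lesssim\|u\|_X$.

By Bernstein's inequality and symmetry, $\|u\|_{L^6}\lesssim\max(K,L)^{-1/6}\min(K,L)^{1/3}\|u\|_{U^6}$. We use this when $\min(K,L)\le1$, and the $L^4$ bound otherwise. It follows that $\sum_BP_Bu$ converges absolutely in $L^4+L^6$ for $u\in X$. Hence $\D$ is well defined on $X^3$ and can be expanded in blocks.

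The first bound of the next lemma is the bilinear Strichartz estimate used in \cite{MP,K,CK}.

\begin{lem}\label{lem:bil}
Let $\Pi$, $u_1$, $u_2$ be a sharp projection and two functions whose frequency supports lie in product sets $E_n\times F_n$, $n=0,1,2$, respectively. Put $w_\xi=\min_n|E_n|$ and $w_\eta=\min_n|F_n|$. If $|\xi_1^2-\xi_2^2|\ge D$ on $E_1\times E_2$, then
\begin{equation}\label{eq:B1}
\|\Pi(u_1u_2)\|_{L^2}\lesssim(w_\eta/D)^{1/2}\|u_1\|_{U^2}\|u_2\|_{U^2},
\end{equation}
and likewise with $\xi$ and $\eta$ exchanged. Without any separation,
\begin{equation}\label{eq:B2}
\|\Pi(Q_{\ge\mu}u_1\cdot u_2)\|_{L^2}\lesssim(w_\xi w_\eta/\mu)^{1/2}\|u_1\|_{V^2}\|u_2\|_{V^2}.
\end{equation}
\end{lem}

\begin{proof}
On the line, $|\int g_0(g_1*g_2)|\le w^{1/2}\prod_n\|g_n\|_{L^2}$ if one of the $g_n$ is supported in a set of measure $w$. Using this in both variables at fixed time, and then Proposition \ref{prop:UV}(3), gives \eqref{eq:B2}.

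Using it only in $\eta$, we bound the left side of \eqref{eq:B1} by $w_\eta^{1/2}\big\|\|u_1\|_{L^2_y}\|u_2\|_{L^2_y}\big\|_{L^2_{t,x}}$. For free solutions, Plancherel in $y$ reduces this to the $L^2_{t,x}$ norm of a product of two Airy waves. That norm gains $D^{-1/2}$, because $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^3+\xi_2^3)$ is at most two-to-one where its Jacobian $3|\xi_1^2-\xi_2^2|$ is nonzero.
\end{proof}

We shall use Whitney decompositions, as in \cite{TVV}. Given $r_0\in2^\Z$, the quadrant $[0,\infty)^2$ is a disjoint union of dyadic squares $I\times I'$ of side $r\ge r_0$ such that $\operatorname{dist}(I,I')\le2r$, and $\operatorname{dist}(I,I')\ge r$ unless $r=r_0$. We write $I\sim_rI'$. Suppose that the $\xi$-frequencies of $u_1$ and $u_2$ all have the same sign. For fixed $r$, the intervals $I+I'$ overlap boundedly, so
\begin{equation}\label{eq:whit}
\Big\|\Pi\sum_{I\sim_rI'}P_Iu_1\,P_{I'}u_2\Big\|_{L^2}^2\lesssim\sum_{I\sim_rI'}\|\Pi(P_Iu_1\,P_{I'}u_2)\|_{L^2}^2 .
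\end{equation}

In the next two lemmas, $u_j$ lives on a block with sides $K_j,L_j$.

\begin{lem}\label{lem:tensor}
For any two blocks,
\[
\|u_1u_2\|_{L^2}\lesssim\frac{\big(\min(K_1,K_2)\min(L_1,L_2)\big)^{1/4}}{\big(\max(K_1,K_2)\max(L_1,L_2)\big)^{1/2}}\|u_1\|_{U^2}\|u_2\|_{U^2}.
\]
\end{lem}

\begin{proof}
If $K_1/K_2$ and $L_1/L_2$ both lie in $[1/2,2]$, use \eqref{eq:str}. If neither does, take the geometric mean of the two versions of \eqref{eq:B1}.

By symmetry and scaling, we are left with $K_1\sim K_2\sim1$ and $4L_2\le L_1$. After conjugating one factor if necessary, we may use \eqref{eq:whit}, with $r_0\sim L_1L_2^{1/2}$. For $I\sim_rI'$ we have
\begin{equation}\label{eq:piece}
\|P_Iu_1\,P_{I'}u_2\|_{L^2}\lesssim(L_2/r)^{1/2}\|P_Iu_1\|_{U^2}\|P_{I'}u_2\|_{U^2}.
\end{equation}
For $r>r_0$, this is \eqref{eq:B1}. For $r=r_0$, it is the exchanged version of \eqref{eq:B1}, since $r_0/L_1^2\sim L_2/r_0$. Summing in $I$ by \eqref{eq:orth}, and then in $r$, gives the constant $(L_2/r_0)^{1/2}\sim L_2^{1/4}L_1^{-1/2}$.
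\end{proof}

Let $\Lambda(u_1,\dots,u_4)=\int u_1u_2u_3u_4\,dx\,dy\,dt$. Where $\sum\xi_j=\sum\eta_j=0$, the resonance function is
\begin{equation}\label{eq:res}
\Phi=\sum_{j=1}^4(\xi_j^3+\eta_j^3)=3\prod_{j=1}^3(\xi_j+\xi_4)+3\prod_{j=1}^3(\eta_j+\eta_4)=:\Phi_\xi+\Phi_\eta .
\end{equation}
If $|\Phi|\ge10\mu$ on the supports, then $\Lambda(Q_{<\mu}u_1,\dots,Q_{<\mu}u_4)=0$. So $\Lambda$ is a sum of four terms, each with $Q_{\ge\mu}$ on one function and $Q_{<\mu}$ or the identity on the others. We say that this one function \emph{has modulation $\gtrsim\mu$}. We suppress the operators $Q$ from the notation, as they are bounded on $U^2$ and $V^2$ and commute with the $P_\Omega$.

\begin{lem}\label{lem:thin}
Assume that $K_j\le1$ for all $j$ and $4L_4\le\min(L_1,L_2,L_3)$. Assume also that the $\xi$-support of each $u_j$ lies in an interval of length $h$. Then, with $\rho=(L_1L_2L_3)^{1/2}$,
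\[
|\Lambda|\lesssim\Big(1+\frac h\rho\Big)^4\Big(\frac{L_4}{\rho K_4}\Big)^{1/2}\max_{j\le3}(K_jL_j)^{-1/4}\prod_{j=1}^4\|u_j\|_{U^2}.
\]
\end{lem}

\begin{proof}
At the cost of the first factor, each $\xi$-support is an interval of length at most $\epsilon\rho$, with $\epsilon$ a small absolute constant. Suppose that $\big||\xi_j|-|\xi_4|\big|\ge\epsilon\rho$ on the supports for some $j\le3$. Then we apply \eqref{eq:B1} to $u_ju_4$ with $D=\epsilon\rho K_4$, and put the other two functions in $L^4$.

Otherwise $\big||\xi_j|-|\xi_4|\big|\le3\epsilon\rho$ for all $j$. Then either $|\xi_4|\le100\epsilon\rho$, or exactly two of the $\xi_j$ have the sign opposite to $\xi_4$. In both situations \eqref{eq:res} gives $|\Phi_\xi|\lesssim\epsilon^2\rho^2$, while $|\Phi_\eta|\gtrsim\rho^2$. Hence some function has modulation $\gtrsim\rho^2$. We apply \eqref{eq:B2} to a pair containing this function and $u_4$, which gives the factor $(L_4/\rho)^{1/2}$. The other two functions go in $L^4$.
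\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The main step is the following estimate.

\begin{prop}\label{prop:tri}
Let $0\le\gamma<1/2$. There is $\nu\in(0,1)$ such that, with $\jap u=\|u\|_\Leb^\nu\|u\|_X^{1-\nu}$,
\[
\|\D(u_1,u_2,u_3)\|_E\lesssim\sum_{\{i,j,l\}=\{1,2,3\}}\jap{u_i}\jap{u_j}\|u_l\|_E
\]
for $E=X$ and for $E=Y^{s,a}$ with $s\ge0$, $0\le a\le1/4$.
\end{prop}

Fix blocks $B_1,\dots,B_4$ with $0\in B_1+\dots+B_4$ and with parameters $K_j,L_j,N_j,\theta_j$. Until the proof of the proposition, $u_j$ lives on $B_j$. Let $\Omega\subset B_4$ be a union of caps. Testing the increments in the $V^2$ norm against a $U^2$ atom on each cap, we get
\begin{equation}\label{eq:dual}
\|P_{-\Omega}\D(u_1,u_2,u_3)\|\lesssim N_4\sup\big\{|\Lambda(u_1,\dots,u_4)|:\ u_4=P_\Omega u_4,\ \|u_4\|\le1\big\}.
\end{equation}
By dyadic scaling and the symmetry between $x$ and $y$, we normalize
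\[
\max_jK_j=1\ge L:=\max_jL_j .
\]
The two largest $K_j$ are comparable, and so are the two largest $L_j$. We call the quadruple of blocks \emph{of Schr\"odinger type} if $L\le2^{-8}$, all $K_j\ge2^{-5}$, and exactly two of the $\xi_j$ are positive.

\begin{lem}\label{lem:easy}
Suppose that the quadruple is not of Schr\"odinger type, and let $Z^{-1}=\min_j\min(K_j,L_j)$. Then
\[
N_4\theta_4^{-1/4}|\Lambda|\lesssim Z^{-c}\prod_{j=1}^4\|u_j\|_{V^2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:str} and Proposition \ref{prop:UV}(4), it is enough to show $\Theta:=N_4\theta_4^{-1/4}|\Lambda|\lesssim Z^{-c}$ when $\|u_j\|_{U^2}=1$.

Among the three ways of splitting the indices into two pairs, at least one separates both the two largest $K_j$ and the two largest $L_j$. For this splitting, Lemma \ref{lem:tensor} gives $|\Lambda|\lesssim L^{-3/2}\prod_{j\le4}(K_jL_j)^{1/4}$. Since $N_4\theta_4^{-1/4}=N_4^{3/2}(K_4L_4)^{-1/4}$,
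\begin{equation}\label{eq:Q0}
\Theta\lesssim(N_4/L)^{3/2}\prod_{j\le3}(K_jL_j)^{1/4}.
\end{equation}

\noindent\underline{Case 1. $L>2^{-8}$ or $L_4\ge K_4$.} Here $N_4\lesssim L$. Put $M_4=\min(K_4,L_4)$, and let $\zeta$ be the least of $N_4$ and the $K_j,L_j$ with $j\le3$. Then \eqref{eq:Q0} gives $\Theta\lesssim\zeta^{1/4}$, which suffices if $4M_4>\zeta$. Otherwise we apply Lemma \ref{lem:thin} with $h=1$, exchanging $\xi$ and $\eta$ if $M_4=K_4$. It gives $\Theta\lesssim\zeta^{-C}M_4^{1/4}$. A weighted geometric mean of the two bounds yields $\Theta\lesssim M_4^c=Z^{-c}$.

\smallskip
\noindent\underline{Case 2. $L\le2^{-8}$ and $L_4<K_4$.} We claim that
\begin{equation}\label{eq:Qx}
|\Lambda|\lesssim L_{\min}^{1/2}.
\end{equation}
This gives $\Theta\lesssim L_{\min}^{1/4}$, whereas \eqref{eq:Q0} gives $\Theta\lesssim L_{\min}^{-3/2}K_{\min}^{1/4}$. A geometric mean again concludes.

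\smallskip
\noindent\underline{Case 2A. $K_{\min}\le2^{-6}$.} Split the $\xi$-supports into intervals of length $2^{-6}$. In a contributing quadruple of intervals, choose a point with $\sum\xi_j=0$, and order its moduli as $x_1\ge\dots\ge x_4$. Then $x_1\ge1$ and $x_4\le2^{-5}$, so $x_2-x_4\ge1/4$. Also $x_1-x_3\ge1/4$, because otherwise $x_4\ge x_2+x_3-x_1\ge1/2$. Thus \eqref{eq:B1} applies to two disjoint pairs with $D\gtrsim1$, and \eqref{eq:Qx} follows.

\smallskip
\noindent\underline{Case 2B. $K_{\min}\ge2^{-5}$.} Three of the $\xi_j$ have the same sign. Hence $|\Phi_\xi|\ge2^{-12}$, while $|\Phi_\eta|\le2^{-19}$, and some function has modulation $\gtrsim1$. Bernstein's inequality in $y$ gives
\[
|\Lambda|\lesssim L_{\min}^{1/2}\int\prod_{j=1}^4\|u_j(t,x,\cdot)\|_{L^2_y}\,dx\,dt .
\]
We put the function of high modulation in $L^2$ and the other three in $L^6_{t,x}L^2_y$.
\end{proof}

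Now consider a quadruple of Schr\"odinger type. Then $K_j\sim N_j\sim1$ and $\theta_j\sim L_j$. We label the inputs so that $\xi_2$ has the sign of $\xi_4$, which gives
\begin{equation}\label{eq:conv}
|\xi_1|+|\xi_3|=|\xi_2|+|\xi_4|.
\end{equation}
Put $m_j=L_j/L$ and $d=\max_jd_{B_j}\sim L^{3/2}$, and let $P^n=P_{[nd,(n+1)d)}$. On each $B_j$, this projects onto a union of caps. Let $p_0$ be a large absolute power of two. For dyadic $p>p_0$, set
\[
P^{k,p_0}=\sum_{|n-k|\le p_0}P^n,\qquad P^{k,p}=\sum_{p/2<|n-k|\le p}P^n .
\]
Then $P_{-B_4}\D(u_1,u_2,u_3)$ is the sum, over dyadic $p_0\le p,q\lesssim1/d$, of
\[
\T_{p,q}=\sum_kP^kP_{-B_4}\D(P^{k,p}u_1,u_2,P^{k,q}u_3).
\]
By the symmetry between $u_1$ and $u_3$, we take $p\le q$. In view of \eqref{eq:dual} and \eqref{eq:conv}, the $k$-th summand leads to $\Lambda=\Lambda(v_1,\dots,v_4)$, where
\[
v_1=P^{k,p}u_1,\quad v_2=\sum_{|n-k|\le3q}P^nu_2,\quad v_3=P^{k,q}u_3,\quad v_4=P^ku_4 .
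\]
For these terms we set $Z=q/\min_{j\le4}m_j$, and $\lessapprox$ denotes an inequality up to a factor $C(\log Z)^C$.

\begin{lem}\label{lem:hard}
Let $0\le\kappa\le1/2$, and put $\alpha_j=\sup_{W\subset B_j}\theta_j^{-1/4}J_W^{\kappa-1/2}\|P_Wu_j\|$ for $j\le3$.
\begin{enumerate}
\item Let $p=q=p_0$, and write $\{1,2,3\}=\{i,j,l\}$ with $m_l\ge m_i\ge m_j$. Then $m_l\sim1$ and
\[
|\Lambda|\lessapprox\min\big\{m_j^\kappa m_4^{1/4},\,m_j^{-C}m_4^{1/2}\big\}\,\alpha_i\alpha_j\|v_l\|\|v_4\|.
\]
If $v_4$ lives on one cap, the minimum can be replaced by $m_4^{3/4}$.
\item If $q>p_0$, then
\[
|\Lambda|\lessapprox(m_1m_4)^{1/2}\Big(\frac{m_2m_3}q\Big)^\kappa\alpha_2\alpha_3\,p^{-1/2}\|v_1\|\|v_4\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
An interval $I$ of length $O(rd)$, with $r\gtrsim m_j^{3/2}$, meets $O(rm_j^{-3/2})$ caps of $B_j$. Hence
\begin{equation}\label{eq:morrey}
\|P_Iu_j\|\lesssim\alpha_j\Big(\frac{rd}{L_j}\Big)^{1/2}\Big(\frac{m_j^{3/2}}r\Big)^\kappa .
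\end{equation}
We use the $U^2$ estimates of Section \ref{sec:prelim} with $V^2$ norms. By Proposition \ref{prop:UV}(4), this costs only a power of $\log Z$. Indeed, each constant below, as well as the competing constant from \eqref{eq:str}, equals $L^{-1/4}$ (for two functions) or $L^{-1/2}$ (for four) times a number in $[Z^{-C},Z^C]$.

\smallskip
\noindent\underline{Case 1. $p=q=p_0$.} All the $|\xi_j|$ lie in one interval of length $O(d)$. Since the two largest $L_j$ are comparable, $m_l\sim1$ and $\max(m_i,m_4)\sim1$.

Let $w$ be one of the four functions whose block has $\eta$-side $L'\sim L$. We claim that, for $n\le3$,
\begin{equation}\label{eq:kato}
\|wv_n\|_{L^2}\lessapprox m_n^\kappa\alpha_n\|w\|_{V^2}.
\end{equation}
If $4L_n>L'$, this follows from \eqref{eq:str} and \eqref{eq:morrey}. Otherwise we repeat the Whitney decomposition of Lemma \ref{lem:tensor}, whose scales are $rd$ with $m_n^{1/2}\lesssim r\lesssim1$. For $w\in U^2$, the bounds \eqref{eq:whit}, \eqref{eq:piece}, \eqref{eq:orth} and \eqref{eq:morrey} give
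\[
\|wv_n\|_{L^2}\lessapprox\sum_r\Big(\frac{L_n}{rd}\Big)^{1/2}\sup_{|I|=rd}\|P_Iu_n\|\,\|w\|_{U^2}\lessapprox m_n^\kappa\alpha_n\|w\|_{U^2}.
\]
One more use of Proposition \ref{prop:UV}(4), in $w$ alone, proves \eqref{eq:kato}.

Now $|\Lambda|\le\|v_lv_j\|_{L^2}\|v_iv_4\|_{L^2}$. By \eqref{eq:kato}, the first factor is $\lessapprox m_j^\kappa\alpha_j\|v_l\|$. The second is $\lessapprox m_4^{1/4}\alpha_i\|v_4\|$. This follows from \eqref{eq:kato} if $m_4\sim1$. If $m_i\sim1$, it follows from Lemma \ref{lem:tensor} and $\|v_i\|\lesssim L^{1/4}\alpha_i$. We have proved the first bound in the minimum.

The second bound follows from the first if $4m_4>m_j$. If $4m_4\le m_j$, Lemma \ref{lem:thin} with $h\sim d$ and $\rho\gtrsim m_jd$ gives
\[
|\Lambda|\lessapprox m_j^{-C}m_4^{1/2}L^{-1/2}\prod_{n=1}^4\|v_n\|,
\]
and $\|v_i\|\|v_j\|\lesssim m_j^{-1}L^{1/2}\alpha_i\alpha_j$ by \eqref{eq:morrey}.

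Finally, let $v_4$ live on one cap. We may assume $m_4\ll1$, so that $m_i\sim1$. The exchanged version of \eqref{eq:B1}, with $D\sim L^2$ and $w_\xi\lesssim L_4^{3/2}$, gives $\|v_iv_4\|_{L^2}\lessapprox m_4^{3/4}\alpha_i\|v_4\|$. This completes the proof of (1).

\smallskip
\noindent\underline{Case 2. $q>p_0$.} Put $G=L(m_1m_2m_3m_4)^{1/2}$, so that $G^2$ is comparable to the product of the two smallest $L_j$. Put also
\[
\sigma=\sup_{r\ge1}\ \sup_{|I|=rd}r^{-1/2}\|P_Iu_3\|.
\]
By \eqref{eq:morrey}, $\sigma\lesssim\alpha_3(d/L_3)^{1/2}m_3^\kappa$ and $q^{-1/2}\|v_2\|\lesssim\alpha_2(d/L_2)^{1/2}(m_2/q)^\kappa$. So it suffices to prove
\begin{equation}\label{eq:goal}
|\Lambda|\lessapprox\frac{G\sigma}{d\,(pq)^{1/2}}\|v_1\|\|v_2\|\|v_4\|.
\end{equation}

Whenever we split the indices into pairs $\{i,j\}$ and $\{i',j'\}$, we use
\[
|\Lambda|\le\|\Pi(v_iv_j)\|_{L^2}\|\Pi(v_{i'}v_{j'})\|_{L^2},
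\]
where $\Pi$ projects onto $|\eta|\le4\min\{\max(L_i,L_j),\max(L_{i'},L_{j'})\}$. Each pair has its own width $w_\eta$ in Lemma \ref{lem:bil}. The product of these two widths is $O(G^2)$, whether the two smallest $L_n$ lie in the same pair or not.

On the supports, $\big||\xi_3|-|\xi_4|\big|\ge qd/2$. We split $v_1,v_2,v_3$ into $O(1)$ pieces of $\xi$-length $qd/16$. By \eqref{eq:conv}, we may then also assume $\big||\xi_1|-|\xi_2|\big|\gtrsim qd$. Hence \eqref{eq:B1} applies to $v_1v_2$ and to $v_3v_4$ with $D\sim qd$. Note that $\|v_3\|\lesssim q^{1/2}\sigma$. If $p=p_0$, these two bilinear estimates give \eqref{eq:goal}.

Let $p>p_0$. Then \eqref{eq:res} gives $|\Phi_\xi|\gtrsim pqd^2$ and $|\Phi_\eta|\lesssim d^2$. Since $p_0$ is large, some function has modulation $\gtrsim pqd^2$. For a pair which contains this function and has $w_\xi\lesssim d$, the constant in \eqref{eq:B2} is
\begin{equation}\label{eq:const}
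\lesssim\big(w_\eta/(pqd)\big)^{1/2}.
\end{equation}

\noindent\underline{Case 2A. $v_3$ or $v_4$ has high modulation.} We use \eqref{eq:const} for $v_3v_4$ and \eqref{eq:B1} for $v_1v_2$. This gives \eqref{eq:goal}.

\smallskip
\noindent\underline{Case 2B. $v_2$ has high modulation.} The frequencies $\xi_1,\xi_3$ have the same sign. We apply the Whitney decomposition with smallest scale $d$ to $v_1v_3$; there are $O(\log q)$ scales $rd$. For $r>1$, \eqref{eq:whit} and \eqref{eq:B1} give
\[
\Big\|\Pi\sum_{I\sim_{rd}I'}P_Iv_1\,P_{I'}v_3\Big\|_{L^2}\lessapprox(w_\eta/d)^{1/2}\sigma\|v_1\|,
\]
because $\sum_I\|P_Iv_1\|^2=\|v_1\|^2$. We combine this with \eqref{eq:const} for $v_2v_4$.

For $r=1$ and a given pair $I\sim_dI'$, the relation \eqref{eq:conv} confines $|\xi_2|$ to an interval $I''$ made of three cells $[nd,(n+1)d)$. These intervals overlap boundedly. We use \eqref{eq:const} for $P_Iv_1\,P_{I''}v_2$ and \eqref{eq:B1} for $P_{I'}v_3\,v_4$. Summing in $I$ by Cauchy--Schwarz gives \eqref{eq:goal}, with a factor $q^{-1/2}$ to spare.

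\smallskip
\noindent\underline{Case 2C. $v_1$ has high modulation.} We use \eqref{eq:const} for $v_1v_4$. This product has frequencies $pd/2\le|\xi|\le2pd$. Let $\Pi'$ be the composition of $\Pi$ with the projection onto this range. It remains to show
\begin{equation}\label{eq:23}
\|\Pi'(v_2v_3)\|_{L^2}\lessapprox(w_\eta/d)^{1/2}\sigma\|v_2\|.
\end{equation}
For dyadic $p\le r\le q$, put $F_r=Q_{<prd^2}v_2\cdot Q_{<prd^2}v_3$. Then
\[
v_2v_3=F_p+\sum_{p\le r<q}(F_{2r}-F_r)+(v_2v_3-F_q).
\]
We assign the scale $r=p$ to the first term and $r=q$ to the last. In the term of scale $r$, we split $v_2$ and $v_3$ along dyadic intervals $I$ and $I'$ of length $rd/8$. Because of $\Pi'$, each $I$ interacts with $O(1)$ intervals $I'$.

After applying $\Pi'$, each piece has $L^2$ norm
\[
\lessapprox\big(w_\eta/(rd)\big)^{1/2}\|P_Iv_2\|\|P_{I'}v_3\|\lesssim(w_\eta/d)^{1/2}\sigma\|P_Iv_2\|.
\]
For $F_p$ this is \eqref{eq:B1}, since interacting intervals are at distance at least $pd/4$. Each other term is a sum of $O(1)$ products with a factor of modulation $\gtrsim prd^2$, and we use \eqref{eq:B2} with $w_\xi\lesssim pd$.

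The last term has only $O(1)$ pieces. In the other terms, both factors have modulation $O(prd^2)$. So the space-time frequency $(\tau,\xi,\eta)$ of a piece satisfies $|\xi|=|\xi_2+\xi_3|\sim pd$ and
\[
\frac\tau\xi=\frac{\xi_2^3+\xi_3^3+O(L^3+prd^2)}{\xi_2+\xi_3}=3\xi_2^2+O(rd).
\]
Since $|\xi_2|\sim1$, the pieces have boundedly overlapping Fourier supports. Summing their squares in $I$, and then summing over the $O(\log q)$ scales, proves \eqref{eq:23}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
We expand $\D(u_1,u_2,u_3)$ in blocks, and split the contributions of Schr\"odinger type into the $\T_{p,q}$. Each resulting term $\T$ has a dyadic parameter $Z\ge1$. We claim that, for a suitable labeling $\{i,j,l\}=\{1,2,3\}$,
\begin{equation}\label{eq:term}
\|\T\|_E\lesssim Z^{-c}\jap{u_i}\jap{u_j}\|P_{B_l}u_l\|_E .
\end{equation}
All ratios $K_n/K_{n'}$ and $L_n/L_{n'}$ are $O(Z)$. So once $Z$ and one of the four blocks are fixed, there are only $O((\log2Z)^C)$ terms. The proposition then follows from \eqref{eq:term}, by the triangle inequality if $E=X$ and by Schur's test if $E=Y^{s,a}$.

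Suppose first that the quadruple is not of Schr\"odinger type, and choose $l$ with $N_l\gtrsim N_4$. By \eqref{eq:dual} and Lemma \ref{lem:easy},
\[
\theta_4^{-1/4}\|\T\|\lesssim Z^{-c}\|u_i\|_X\|u_j\|_X\|P_{B_l}u_l\|.
\]
Each block has $O(Z^{3/2})$ caps. So H\"older's inequality in $L^4$ gives the same bound with $Z^C\|u_i\|_\Leb\|u_j\|_\Leb$ in place of $Z^{-c}\|u_i\|_X\|u_j\|_X$. For small $\nu$, a geometric mean gives \eqref{eq:term}.

Now let $\T=\T_{p,q}$. We apply Lemma \ref{lem:hard} with $\kappa=1/2-\gamma>0$. In case (1) we take a weighted geometric mean of the two bounds, and in case (2) we set $l=1$. In both cases
\[
|\Lambda|\lesssim Z^{-c}\|u_i\|_X\|u_j\|_X\,m_4^{1/4}m_l^\gamma\,p^{-1/2}\|v_l\|\|v_4\|.
\]
Again, the same holds with $Z^C\|u_i\|_\Leb\|u_j\|_\Leb$. Indeed, $v_i$ and $v_j$ consist of $O(Z^C)$ full caps, so $\|v_n\|_{L^4}\lesssim Z^CL^{1/8}\|u_n\|_\Leb$ for $n=i,j$, while $\|v_n\|_{L^4}\lesssim Z^CL^{-1/8}\|v_n\|$ for $n=l,4$. Taking a geometric mean and using \eqref{eq:dual}, we obtain
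\begin{equation}\label{eq:avg}
\|P^k\T\|\lesssim Z^{-c}\jap{u_i}\jap{u_j}\,m_4^{1/4}m_l^\gamma\Big(\frac1p\sum_{|n|\le3p}\|P^{k+n}P_{B_l}u_l\|^2\Big)^{1/2}.
\end{equation}
Summing the squares over all $k$ gives
\[
\|\T\|\lesssim Z^{-c}\jap{u_i}\jap{u_j}m_4^{1/4}\|P_{B_l}u_l\|.
\]
Since $N_4\sim N_l$ and $\theta_4^{-a}m_4^{1/4}\lesssim\theta_l^{-a}$, this proves \eqref{eq:term} for $Y^{s,a}$ and for the second part of the $X$ norm.

A window $W$ with $J$ caps meets at most $J$ consecutive cells $[kd,(k+1)d)$. We sum the squares of \eqref{eq:avg} over these $k$. For each shift $n$, the cells $k+n$ contain $O(Jm_l^{-3/2})$ consecutive caps of $B_l$. Therefore
\begin{align*}
\|P_W\T\|&\lesssim Z^{-c}\jap{u_i}\jap{u_j}\,m_4^{1/4}m_l^\gamma\,L_l^{1/4}(Jm_l^{-3/2})^\gamma\|P_{B_l}u_l\|_X\\
&=Z^{-c}\jap{u_i}\jap{u_j}\,L_4^{1/4}J^\gamma\,m_l^{1/4-\gamma/2}\|P_{B_l}u_l\|_X .
\end{align*}
As $m_l\le1$ and $\gamma<1/2$, the proof of \eqref{eq:term} is complete.
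\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Take $\delta\le\varepsilon\le1$, and consider $\Gamma u=z\mp\one_{[0,T)}\D(u,u,u)$ on the real-valued functions in the ball $\|u-z\|_X\le\varepsilon$ which vanish for $t<0$. There $\|u\|_X\lesssim A+1$ and $\|u\|_\Leb\lesssim\varepsilon$, so $\jap u\le C_A\varepsilon^\nu$. Since $\jap w\lesssim\|w\|_X$ for every $w$, Proposition \ref{prop:tri} gives
\[
\|\Gamma u-\Gamma u'\|_X\le C_A\varepsilon^\nu\|u-u'\|_X,\qquad\|\Gamma z-z\|_X\le C_A\delta^{2\nu}.
\]
For $\varepsilon$ small, and then $\delta$ small, $\Gamma$ is a contraction of the ball. It is polynomial in $(u,v_0)$, so its fixed point $v$ depends smoothly on $v_0$.

If $v_0\in H^{s,a}$, the iterates $u^n=\Gamma^nz$ satisfy
\[
\|u^{n+1}\|_{Y^{s,a}}\le C\|v_0\|_{H^{s,a}}+C_{A,s}\,\varepsilon^{2\nu}\|u^n\|_{Y^{s,a}}.
\]
So they are bounded in $Y^{s,a}$, and Fatou's lemma gives the bound for $v$.

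By \eqref{eq:duh}, each $S(-t)P_Rv(t)$ is continuous on $[0,T)$. If $T=\infty$, it has a limit at infinity by Proposition \ref{prop:UV}(1). These limits define $v_+\in\M^\gamma$. Continuity and convergence in $H^{s,a}$ follow by dominated convergence in the sum over caps.
\end{proof}

\section{The logarithmic endpoint and large data}\label{sec:log}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Write $\lambda_B=\log_2(2/\theta_B)$, and define
\[
\|u\|_{X_*}=\sup_R\theta_R^{-1/4}\lambda_R^\beta\|P_Ru\|+\sup_B\lambda_B^{-1}\|P_Bu\|.
\]
As before, $\sum_BP_Bu$ converges absolutely in $L^4+L^6$ for $u\in X_*$. The hypotheses give $\|P_Bv_0\|_{L^2}\lesssim\min(A,\delta\theta_B^{-1/2})$. Hence $\|\one_{[0,\infty)}S(t)v_0\|_{X_*}\to0$ as $\delta\to0$, uniformly in $v_0$. It therefore suffices to prove
\begin{equation}\label{eq:logtri}
\|\D(u_1,u_2,u_3)\|_E\lesssim\sum_{\{i,j,l\}=\{1,2,3\}}\|u_i\|_{X_*}\|u_j\|_{X_*}\|u_l\|_E,\qquad E\in\{X_*,Y^{0,0}\}.
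\end{equation}
Indeed, one then contracts in a small ball of $X_*$, and obtains continuity and scattering in $L^2$ as in the preceding proof.

Normalize $\|u_n\|_{X_*}=1$, and write $\lambda_n=\lambda_{B_n}$. For quadruples not of Schr\"odinger type we have $\lambda_n\lesssim\log2Z$, so Lemma \ref{lem:easy} absorbs all the weights.

For the other quadruples we use Lemma \ref{lem:hard} with $\kappa=0$, so that $\alpha_n\le\lambda_n^{-\beta}$. We have $\log Z\lesssim\lambda_{\max}$, and there are $O(\lambda_{\max}^2)$ pairs $(p,q)$. Thus the total logarithmic loss is $\lambda_{\max}^{C_0}$, with $C_0$ an absolute constant. Fix $\beta>C_0+1$. For all indices $n,n'$,
\begin{equation}\label{eq:lam}
\lambda_n\lesssim\lambda_{n'}\log(2/m_n).
\end{equation}

\noindent\underline{Block norms.} Both parts of Lemma \ref{lem:hard} gain at least $(m_lm_4)^{1/4}$. We sum in $k$ as after \eqref{eq:avg}, and then over the pairs $(p,q)$ with a given distinguished index $l$. The resulting norm $\|\cdot\|$ is at most $\|P_{B_l}u_l\|$ times
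\[
C\lambda_{\max}^{C_0}(m_lm_4)^{1/4}(\lambda_i\lambda_j)^{-\beta}\lesssim(m_lm_4)^{1/5}(\lambda_i\lambda_j)^{C_0-\beta},
\]
by \eqref{eq:lam}. The sum over $B_i,B_j$ converges, and $m_lm_4\le\min(L_l/L_4,L_4/L_l)$. This gives \eqref{eq:logtri} for $Y^{0,0}$. Since $\lambda_l/\lambda_4\lesssim\log(2/m_l)$, it also controls the second part of the $X_*$ norm.

\smallskip
\noindent\underline{Cap norms.} Let $R\subset-B_4$. We apply Lemma \ref{lem:hard} with $v_4$ on one cap, and estimate $\|v_l\|$ by \eqref{eq:morrey}. Both parts give
\[
\theta_4^{-1/4}\|P_R\T_{p,q}\|\lessapprox m_4^{1/4}\alpha_1\alpha_2\alpha_3 .
\]
Now relabel the inputs so that $m_l\sim1$. By \eqref{eq:lam}, the quadruple contributes to the first part of the $X_*$ norm at most
\[
C\lambda_4^\beta\lambda_{\max}^{C_0}m_4^{1/4}(\lambda_1\lambda_2\lambda_3)^{-\beta}\lesssim(L_4/L_l)^{1/5}(\lambda_i\lambda_j)^{C_0-\beta}.
\]
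This is summable over $B_i$, $B_j$ and $L_l\gtrsim L_4$.
\end{proof}

We recall two standard facts. First, by the $H^1$ theory \cite{LP}, the conservation laws and persistence of regularity, data in $H^k$, $k\ge3$, with $\|v_0\|_{L^2}\le m<m_*$ have solutions in $C(\R;H^k)$. On bounded time intervals, these are bounded in terms of $m$ and $\|v_0\|_{H^k}$. The $L^2$ energy estimate for differences gives uniqueness in $L^\infty_tH^3$ and continuous dependence in $L^2$.

Second, the bound $\|P_Bf\|_{L^2}\lesssim\min(N_B\theta_B^{1/2}\|f\|_{L^1},N_B^{-2}\|f\|_{H^2})$ shows that $L^1\cap H^2\subset H^{0,1/4}$. So these solutions satisfy
\begin{equation}\label{eq:smooth}
(\partial_x+\partial_y)(v^3)\in L^\infty_{\rm loc}(\R;H^{0,1/4}).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:large}]
Take $\gamma=s=0$ and $Y=Y^{0,1/4}\subset X$. Let $u\in Y$. Then $\|\one_Iu\|_\Leb\to0$ as $|I|\to0$, since all but finitely many caps contribute an arbitrarily small amount. Hence Theorem \ref{thm:precise} applies, with a common $T>0$, to all data in a neighborhood of any compact subset of $H^{0,1/4}$. Proposition \ref{prop:tri} with $E=Y$, applied to differences on short intervals, gives uniqueness in $Y$ and locally Lipschitz dependence in $H^{0,1/4}$. This is local well-posedness.

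Let $\mathcal O_n$ be the set of data with $\|v_0\|_{L^2}<m_*$ whose solution exists on $[-n,n]$. The orbit over this interval is compact, so finitely many applications of the local result show that $\mathcal O_n$ is open. By \eqref{eq:smooth} and Minkowski's inequality, solutions with Schwartz data below $m_*$ belong to $Y$ on bounded intervals. So $\mathcal O_n$ is dense, and Baire's theorem applies to $\bigcap_n\mathcal O_n$.
\end{proof}

\section{Ill-posedness at the endpoint}\label{sec:ill}

The mechanism is the logarithmic phase correction of the cubic Schr\"odinger equation on the line \cite{O}. If the amplitude depends on $y$, then so does this phase. It moves the mass to larger $|\eta|$, where the caps are longer and each one collects more of it. We use the pseudoconformal change of variables and the Schr\"odinger approximation of the modified KdV equation, as Christ, Colliander and Tao did in \cite{CCT}.

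\begin{proof}[Proof of Theorem \ref{thm:ill}(1)]
Fix a real $f\ne0$ with $\widehat f\in C_c^\infty(-1,1)$. Let $\alpha>0$ be small and $H_0$ large, and put $F(x',y')=\alpha f(x')f(y')$. We write $(\xi',\eta')$ for the frequencies dual to $(x',y')$.

\smallskip
\noindent\underline{Step 1. The envelope.} Consider
\begin{equation}\label{eq:nls}
\partial_s\Psi+i\partial_{x'}^2\Psi\pm i|\Psi|^2\Psi=0,\qquad\Psi(s_0)=e^{-is_0\partial_{x'}^2}F .
\end{equation}
We claim that there are $0<s_0<s_1$ and $H_1>H_0$ such that $\Psi\in C([s_0,s_1];H^n(\R^2))$ for all $n$, and
\begin{equation}\label{eq:spread}
\|P_{\{|\xi'|\le4,\ H_0\le|\eta'|\le H_1\}}\Psi(s_1)\|_{L^2}\ge\tfrac12\|F\|_{L^2}.
\end{equation}

Write $s=s_0e^\tau$ and $\Psi=s^{-1/2}e^{-ix'^2/(4s)}b(\tau,z,y')$, with $z=x'/s$. The equation becomes
\[
\partial_\tau b+is_0^{-1}e^{-\tau}\partial_z^2b\pm i|b|^2b=0 .
\]
As $s_0\to\infty$, the formula for the Schr\"odinger kernel shows that $b(0)$ converges in the Schwartz class to $b_0=c_*\alpha\widehat f(-z/2)f(y')$, where $c_*\ne0$ is a constant. The limiting equation has the solution $b_\infty=b_0e^{\mp i\tau|b_0|^2}$.

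The function $f^2$ is real analytic and not constant, so its critical points are isolated. Therefore the Fourier transform of $b_\infty(\tau)$ in $y'$ tends to zero pointwise as $\tau\to\infty$. By dominated convergence, we can fix $\tau_1$ with
\[
\|P_{\{|\eta'|\le H_0\}}b_\infty(\tau_1)\|_{L^2}\le\tfrac18\|F\|_{L^2}.
\]
The space $H^2(\R^2)$ is an algebra, and the linear flow is unitary on it. So Gronwall's inequality gives $b\to b_\infty$ in $C([0,\tau_1];H^2)$ as $s_0\to\infty$.

Put $s_1=s_0e^{\tau_1}$. For large $s_0$ we get $\|\Psi\|_{L^\infty}=O(s_0^{-1/2})$ on $[s_0,s_1]$, so all $H^n$ norms stay finite there. We also get $\|P_{\{|\eta'|\le H_0\}}\Psi(s_1)\|_{L^2}\le\frac14\|F\|_{L^2}$. Conservation of mass and energy for \eqref{eq:nls} gives $\|\Psi(s_1)\|_{L^2}=\|F\|_{L^2}$ and
\[
\|\partial_{x'}\Psi(s_1)\|_{L^2}^2=\|\partial_{x'}F\|_{L^2}^2+O(s_0^{-1})\le\|F\|_{L^2}^2+O(s_0^{-1}).
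\]
Now \eqref{eq:spread} follows from Chebyshev's inequality, on taking first $s_0$ and then $H_1$ large.

\smallskip
\noindent\underline{Step 2. The approximate solution.} In this step, constants may depend on $\Psi$. Let $\ell\to0$, and put $h=\ell^{9/10}$ and $T=(s_1-s_0)/(3\ell^2)$. With $\Psi$ evaluated at $(s_0+3\ell^2t,\ell(x+3t),hy)$, define
\[
v^{(1)}=2\operatorname{Re}\big(\ell\Psi e^{i(x+t)}\big),\qquad v^{(2)}=v^{(1)}\pm\tfrac14\operatorname{Re}\big(\ell^3\Psi^3e^{3i(x+t)}\big).
\]
Let $v$ be the solution of \eqref{sym} with the Schwartz datum $v_0=v^{(1)}(0)$. Its $L^2$ norm is $O((\ell/h)^{1/2})$, so $v$ is global.

We compute
\[
(\partial_t+\partial_x^3)\big(\ell\Psi e^{i(x+t)}\big)=\big(3\ell^3(\partial_s\Psi+i\partial_{x'}^2\Psi)+\ell^4\partial_{x'}^3\Psi\big)e^{i(x+t)}
\]
and $(\partial_t+\partial_x^3)e^{3i(x+t)}=-24ie^{3i(x+t)}$. So when $v^{(2)}$ is inserted in \eqref{sym}, the terms of amplitude $\ell^3$ cancel. What is left has amplitude $O(\ell^4+h\ell^3+h^3\ell)=O(\ell^{37/10})$.

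We measure norms in the variables $(x,y')$, where $y'=hy$. Then the residual is $O(\ell^{16/5})$ in $H^3$, and $\|v^{(2)}\|_{W^{4,\infty}}=O(\ell)$. The linear part is skew-adjoint, and the derivative in the nonlinearity is $\partial_x+h\partial_{y'}$. So the usual energy estimate for $w=v-v^{(2)}$ gives
\[
\frac d{dt}\|w\|_{H^3}\le C(\ell+\|w\|_{H^3})^2\|w\|_{H^3}+C\ell^{16/5},\qquad\|w(0)\|_{H^3}\le C\ell^{5/2}.
\]
Since $T=O(\ell^{-2})$, the bootstrap assumption $\|w\|_{H^3}\le\ell$ improves to $\|w\|_{H^3}\le C\ell^{6/5}$ on $[0,T]$. In the original variables, this gives
\begin{equation}\label{eq:approx}
\|v(T)-v^{(1)}(T)\|_{L^2}=o\big((\ell/h)^{1/2}\big).
\end{equation}

\noindent\underline{Step 3. Counting caps.} In this step, $\ell$ is small and implicit constants depend only on $f$ and $k$. We have $|\widehat{v_0}|\lesssim\alpha/h$, with support in $\big||\xi|-1\big|\le\ell$, $|\eta|\le h$. A cap meeting this set has $\theta\sim L\le h$ and area comparable to $L^{5/2}$. Hence
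\[
[v_0]_{1/2}\lesssim\alpha,\qquad\|v_0\|_{H^k}\lesssim\alpha(\ell/h)^{1/2}\le\alpha .
\]
Let $\Omega=\{|\xi-1|\le4\ell,\ H_0h\le|\eta|\le H_1h\}$. The conjugate part of $v^{(1)}(T)$ has $L^2$ norm $o((\ell/h)^{1/2})$ on $\Omega$. So \eqref{eq:spread} and \eqref{eq:approx} give $\|P_\Omega v(T)\|_{L^2}^2\gtrsim\alpha^2\ell/h$.

On the other hand, $(H_1h)^{3/2}\le\ell$. So a block of $\eta$-side $L$ contains $O(\ell L^{-3/2})$ caps meeting $\Omega$, and
\[
\|P_\Omega v(T)\|_{L^2}^2\lesssim[v(T)]_{1/2}^2\sum_{L\ge H_0h/2}\ell L^{-3/2}L^{1/2}\lesssim[v(T)]_{1/2}^2\,\frac\ell{H_0h}.
\]
Thus $[v(T)]_{1/2}\gtrsim\alpha H_0^{1/2}$. It remains to choose $\alpha$ small, and then $H_0$ large, in terms of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}(2)]
Let $\mathcal G_n$ be the set of admissible data with $\sup_{t\ge0}[v(t)]_{1/2}>n$. It is open, because $\|P_Rv(t)\|_{L^2}$ depends continuously on $v_0\in H^k$ for fixed $R$ and $t$.

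To see that it is dense, let $f$ be admissible. By part (1), there is an arbitrarily small $g\in H^k\cap\M^{1/2}$ whose solution $v$ satisfies $\theta_R^{-1/4}\|P_Rv(T)\|_{L^2}>n$ for some $R$ and $T$. Let $v_j$ be the solution with datum $g+f(\cdot-z_j)$, where $|z_j|\to\infty$. The $v_j$ are bounded in $C([0,T];H^3)$, and their data converge weakly to $g$. By local compactness and uniqueness in $L^\infty_tH^3$, we get $v_j(T)\rightharpoonup v(T)$ in $L^2$. Hence $[v_j(T)]_{1/2}>n$ for large $j$. By translation invariance, $f+g(\cdot+z_j)\in\mathcal G_n$.

By Baire's theorem, $\bigcap_n\mathcal G_n$ is a dense $G_\delta$. Finally, \eqref{eq:smooth} and Duhamel's formula show that $[v(t)]_{1/2}$ is bounded on bounded time intervals. So for data in this set it is unbounded as $t\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} P. Anjolras, \emph{Scattering of the 2D modified Zakharov--Kuznetsov equation}, arXiv:2506.17179.

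\bibitem{BFR} D. Bhattacharya, L. G. Farah and S. Roudenko, \emph{Global well-posedness for low regularity data in the 2d modified Zakharov--Kuznetsov equation}, J. Differential Equations 268 (2020), 7962--7997.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations}, Amer. J. Math. 125 (2003), 1235--1293.

\bibitem{CK} S. Correia and S. Kinoshita, \emph{Global well-posedness and scattering for the 2D modified Zakharov--Kuznetsov equation}, arXiv:2507.23397.

\bibitem{G} A. Gr\"unrock, \emph{On the generalized Zakharov--Kuznetsov equation at critical regularity}, arXiv:1509.09146.

\bibitem{GH} A. Gr\"unrock and S. Herr, \emph{The Fourier restriction norm method for the Zakharov--Kuznetsov equation}, Discrete Contin. Dyn. Syst. 34 (2014), 2061--2068.

\bibitem{GV} A. Gr\"unrock and L. Vega, \emph{Local well-posedness for the modified KdV equation in almost critical $\widehat{H^r_s}$-spaces}, Trans. Amer. Math. Soc. 361 (2009), 5681--5694.

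\bibitem{Guo} S. Guo, \emph{On the 1D cubic nonlinear Schr\"odinger equation in an almost critical space}, J. Fourier Anal. Appl. 23 (2017), 91--124.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e C 26 (2009), 917--941; erratum, 27 (2010), 971--972.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{K} S. Kinoshita, \emph{Well-posedness for the Cauchy problem of the modified Zakharov--Kuznetsov equation}, Funkcial. Ekvac. 65 (2022), 139--158.

\bibitem{KT} H. Koch and D. Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007), Art. ID rnm053.

\bibitem{LP} F. Linares and A. Pastor, \emph{Well-posedness for the two-dimensional modified Zakharov--Kuznetsov equation}, SIAM J. Math. Anal. 41 (2009), 1323--1339.

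\bibitem{MS} S. Masaki and J. Segata, \emph{Existence of a minimal non-scattering solution to the mass-subcritical generalized Korteweg--de Vries equation}, Ann. Inst. H. Poincar\'e C 35 (2018), 283--326.

\bibitem{MP} L. Molinet and D. Pilod, \emph{Bilinear Strichartz estimates for the Zakharov--Kuznetsov equation and applications}, Ann. Inst. H. Poincar\'e C 32 (2015), 347--371.

\bibitem{MVV} A. Moyua, A. Vargas and L. Vega, \emph{Restriction theorems and maximal operators related to oscillatory integrals in $\R^3$}, Duke Math. J. 96 (1999), 547--574.

\bibitem{OW} T. Oh and Y. Wang, \emph{On global well-posedness of the modified KdV equation in modulation spaces}, arXiv:1811.04606.

\bibitem{O} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. 139 (1991), 479--493.

\bibitem{RV} F. Ribaud and S. Vento, \emph{A note on the Cauchy problem for the 2D generalized Zakharov--Kuznetsov equations}, C. R. Math. Acad. Sci. Paris 350 (2012), 499--503.

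\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.

\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, \emph{Three-dimensional solitons}, Sov. Phys. JETP 39 (1974), 285--286.

\end{thebibliography}

\end{document}
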